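\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Resonances of fourth order operators]
{Resonances of fourth order operators:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a fourth order operator on the line whose coefficients vanish
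outside $[0,\g]$. We write its Fredholm determinant as a sum of six
exponential terms. This one identity gives short proofs of the results of
Badanin and Korotyaev on the growth of the determinant, the forbidden domain,
and the asymptotics of the resonances and of their number for step
coefficients. Their bound $\cN(r)\le\frac{4\g r}{\pi}(1+o(1))$ for arbitrary
integrable coefficients is obtained in integrated form. We show by an example
that without integration it is false.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
We study the self-adjoint operator
$$
H=\partial^4+2\partial p\partial+q,\qquad \partial=\frac d{dx},
$$
on $L^2(\R)$. The coefficients belong to $\cH_0$, where $\cH_m$ is the space of
real functions $f$ supported in $[0,\g]$ with $f^{(m)}\in L^1(0,\g)$.

Badanin and Korotyaev \cite{BK} state two main theorems on the resonances of
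$H$: estimates for general coefficients (their Theorem 1.2) and asymptotics for
step coefficients (their Theorem 1.3). Our goal is to derive both from one
elementary identity. The statements need two corrections. One is a misprinted
constant. The other is essential: the pointwise bound on the counting function
in \cite[Theorem 1.2]{BK} fails for some coefficients. We disprove that bound,
prove its integrated form, and prove all other assertions of the two theorems
under the original hypotheses.

\subsection{Determinant}
Let $\K_j=\{k:\frac{(j-1)\pi}2<\arg k<\frac{j\pi}2\}$, $j=1,2,3,4$, and
$f^{1/2}=|f|^{1/2}\operatorname{sign}f$. As in \cite{BK}, for $k\in\K_1$ put
$$
D(k)=\det(I+Y_0(k)),\qquad
Y_0(k)=\begin{pmatrix}(2p)^{1/2}\partial\\ q^{1/2}\end{pmatrix}
(\partial^4-k^4)^{-1}\big(\partial|2p|^{1/2},\ |q|^{1/2}\big).
$$
Lemma \ref{L1} shows that $D$ is well defined and that $k^4D(k)$ extends to an
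entire function. \emph{Resonances} are the zeros of $D$ outside $\ol\K_1$.
Zeros are always counted with multiplicity, and $\cN(r)$ is their number in
$0<|k|<r$. Set
$$
h(k)=2\g\big((\Re k)_-+(\Im k)_-\big),\qquad (t)_-=\max\{-t,0\}.
$$

\begin{theorem}\label{T1}
Let $p,q\in\cH_0$. Then the following holds with some $C=C(p,q)$.

i) For all $|k|\ge1$,
\begin{equation}\label{est}
|D(k)-1|\le\frac C{|k|}e^{h(k)},\qquad |D(k)|\le Ce^{h(k)}.
\end{equation}

ii) Each resonance $k_*\in\K_2$ satisfies $|k_*|\le Ce^{-2\g\Re k_*}$.

iii) For all $r\ge1$,
\begin{equation}\label{int}
\int_0^r\frac{\cN(t)}t\,dt\le\frac{4\g r}\pi+4\log r+C.
\end{equation}
If this integral divided by $r$ has a limit as $r\to\infty$, then
\begin{equation}\label{pt}
\cN(r)\le\frac{4\g r}\pi\big(1+o(1)\big).
\end{equation}
\end{theorem}

\subsection{Asymptotics of resonances}
Suppose now that $p$ jumps at both ends:
\begin{equation}\label{step}
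(p,q)\in\cH_1\times\cH_0,\qquad p_-=p(+0)\ne0,\qquad p_+=p(\g-0)\ne0.
\end{equation}
For $n\ge1$ let $j_n=n$ if $p_+p_->0$ and $j_n=n+\frac12$ otherwise, and put
\begin{equation}\label{kn}
k_n^0=\frac1\g\Big(i\pi j_n-2\log\frac{2\pi n}{\g|p_+p_-|^{1/4}}\Big).
\end{equation}

\begin{theorem}\label{T2}
Let \eqref{step} hold and let $0<\ve<\frac\pi{2\g}$. Consider the discs of
radius $\ve$ with centres $k_n^0,\ ik_n^0,\ \ol{k_n^0},\ i\ol{k_n^0}$. For some
$\rho>0$, each of these discs lying in $\{|k|>\rho\}$ contains exactly one zero
of $D$, and $D$ has no other zeros in $\{|k|>\rho\}$. The distance from the zero
to the centre tends to $0$ as $n\to\infty$.

In particular, only finitely many zeros lie on $\R\cup i\R$, and the numbers
$\cN_j(r)$ of zeros in $\K_j\cap\{|k|<r\}$ satisfy
\begin{equation}\label{Nj}
\cN_2(r)=\cN_4(r)=\frac{\g r}\pi(1+o(1)),\qquad
\cN_3(r)=\frac{2\g r}\pi(1+o(1)).
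\end{equation}
Moreover, $\int_\R\frac{\log(1+|D(t)|)}{1+t^2}dt=\infty$, so neither $D$ nor
$k^4D$ is of Cartwright class.
\end{theorem}

\noindent{\bf Remark.} 1) Thus for step coefficients \eqref{pt} holds with
equality.

2) In \cite{BK} the definition of $k_n^0$ has $4\pi n$ in place of $2\pi n$.
This is a misprint: the computation in Section 6 there also leads to
\eqref{kn}.

\subsection{The counting function}
In \cite[Theorem 1.2]{BK} the bound \eqref{pt} is asserted for all
$p,q\in\cH_0$. The proof there obtains an upper bound of the form \eqref{int}
and concludes that the limit in Theorem \ref{T1} iii) exists. This step cannot
be repaired.

\begin{theorem}\label{T3}
For each $\g>0$ there are real coefficients $p\in C^1(\R)$ and
$q\in L^\infty(\R)$, supported in $[0,\g]$, such that
$$
\limsup_{r\to\infty}\frac{\cN(r)}r>\frac{4\g}\pi.
$$
\end{theorem}

\subsection{Historical review}
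For Schr\"odinger operators on the line the number of resonances was found by
Zworski \cite{Z}; see also \cite{F,S,ST}. Korotyaev \cite{K} treated third order
operators. Fourth order operators were studied in \cite{BK} on the line and in
\cite{BKh} on the half-line.

The proof in \cite{BK} passes from $\K_1$ to $\K_2$ with the scattering matrix,
and to $\K_3$ with a further $4\times4$ matrix. Both matrices are estimated
entry by entry through the perturbed resolvent, and the order of the pole at
$k=0$ is taken from \cite{BK0}. Our proof treats all quadrants at once and
needs none of this.

Its two ingredients are classical. The first is the reduction of a Fredholm
determinant to a finite one, which goes back to Jost and Pais \cite{JP}. We use
the splitting into a Volterra and a finite rank operator from
\cite[Ch.~IX]{GGK} and \cite{GM}. For operators of any order, a Wronskian
formula of the same kind is due to \"Ostensson and Yafaev \cite{OY}. The second
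is Birkhoff's method \cite{B}, applied to fourth order eigenvalue problems in,
e.g., \cite{Bo,P}. We prove both in the form we need. Parts ii) and iii) of
Theorem \ref{T1} are deduced from the estimate of $D$ as in \cite{BK}. The last
step in the proof of Theorem \ref{T3} uses rescaled subharmonic functions, as
in Azarin's theory of limit sets \cite{A}.

Section 2 contains the identity for $D$, and Section 3 the proofs of Theorems
\ref{T1} and \ref{T2}. Section 4 is needed only for the counterexample.

\section{The determinant}

\subsection{The fundamental matrix}
For a $4\times4$ matrix $X$, let $X^d$ and $X^o$ be its diagonal and
off-diagonal parts, and let $X[ab|cd]$ be the minor in rows $a,b$ and columns
$c,d$. The norm of $X$ is the sum of the moduli of its entries. The norms
$\|\cdot\|_1$ and $\|\cdot\|_\infty$ are taken over $[0,\g]$. For $k\ne0$ put
$$
(\omega_1,\omega_2,\omega_3,\omega_4)=(1,-i,-1,i),\qquad \mu_a=\omega_ak,\qquad
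\Lambda=\diag(\mu_a),
$$
and define $M(x)=M(x,k)$ by
\begin{equation}\label{M}
M'=(\Lambda-W)M,\qquad M(0)=I,\qquad
W_{ab}=\frac{q+2\mu_a\mu_bp}{4\mu_a^3}.
\end{equation}
Note that $\|W\|_1=O(k^{-1})$ for large $k$.

The reflection $k\mapsto i\bar k$ turns $(\mu_1,\mu_2,\mu_3,\mu_4)$ into
$(\bar\mu_2,\bar\mu_1,\bar\mu_4,\bar\mu_3)$. Since $p,q$ are real, it follows
that
\begin{equation}\label{sym}
M(\g,i\bar k)[ab|cd]=\ol{M(\g,k)[ab|cd]},\qquad ab,cd\in\{12,34\}.
\end{equation}

\begin{lemma}\label{L1}
Let $p,q\in\cH_0$. For $k\in\K_1$ the operator $Y_0(k)$ is trace class and
\begin{equation}\label{DM}
D(k)=e^{-\g(\mu_1+\mu_2)}M(\g)[12|12].
\end{equation}
This formula extends $k^4D(k)$ to an entire function, and
$D(i\bar k)=\ol{D(k)}$.
\end{lemma}

\begin{proof}
Each entry of $Y_0$ has the form $f(x)\varrho(-i\partial)g(x)$ with
$f,g\in L^2$ and $\varrho(\tau)=(i\tau)^j/(\tau^4-k^4)\in L^1$, $j\le2$. It is
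therefore a product of two Hilbert--Schmidt operators.

The kernel of $(\partial^4-k^4)^{-1}$ is the $C^2$ function
$$
\frac{ie^{ik|x-y|}-e^{-k|x-y|}}{4k^3}
=\sum_{a=1}^4\big(\mathbf 1_{y<x}-\mathbf 1_{a\le2}\big)
\frac{e^{\mu_a(x-y)}}{4\mu_a^3}.
$$
Hence $Y_0$ has the kernel
$\alpha(x)e^{(x-y)\Lambda}(\mathbf 1_{y<x}-P)\beta(y)$. Here $P=\diag(1,1,0,0)$,
the $2\times4$ matrix $\alpha$ has the columns
$((2p)^{1/2}\mu_a,\,q^{1/2})^\top$, and the $4\times2$ matrix $\beta$ has the
rows $(|2p|^{1/2}\mu_a,\,|q|^{1/2})/(4\mu_a^3)$. Observe that $\beta\alpha=W$.

Thus $Y_0=K-S_1S_2$, where $K$ is the Volterra operator given by the term
$\mathbf 1_{y<x}$, and
$$
S_1c=\alpha(x)e^{x\Lambda}Pc\quad(c\in\C^4),\qquad
S_2f=P\int_0^\g e^{-y\Lambda}\beta f\,dy.
$$
The operator $K$ is trace class and has no nonzero eigenvalues, so
$\det(I+K)=1$. The integral form of \eqref{M},
$$
M(x)=e^{x\Lambda}-\int_0^xe^{(x-y)\Lambda}WM\,dy,
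$$
gives $(I+K)^{-1}S_1=\alpha MP$, and then
$$
D=\det\big(I-S_2(I+K)^{-1}S_1\big)
=\det\big(I-P+Pe^{-\g\Lambda}M(\g)P\big).
$$
This is \eqref{DM}. The symmetry of $D$ follows from \eqref{sym}.

Let $T=(\mu_b^{a-1})_{a,b}=\diag(1,k,k^2,k^3)(\omega_b^{a-1})_{a,b}$. Since
$(T^{-1})_{ab}=\frac14\mu_a^{1-b}$, we have
$$
T(\Lambda-W)T^{-1}=
\begin{pmatrix}0&1&0&0\\0&0&1&0\\0&-2p&0&1\\k^4-q&0&0&0\end{pmatrix}.
$$
So $TM(\g)T^{-1}$ is entire. Conjugation by $\diag(1,k,k^2,k^3)$ multiplies a
$2\times2$ minor by $k^j$ with $|j|\le4$. Hence $k^4D$ is entire.
\end{proof}

\subsection{The six term identity}
The function $Z(x)e^{x\Lambda}$ solves the differential equation in \eqref{M}
iff
\begin{equation}\label{Z}
Z'=[\Lambda,Z]-WZ.
\end{equation}
For a matrix function $F\in L^1(0,\g)$ define
$$
(\cJ F)_{ab}(x)=\int_{x_{ab}}^xe^{(\mu_a-\mu_b)(x-y)}F_{ab}(y)\,dy,\qquad
x_{ab}=\begin{cases}0,&\Re\mu_a\le\Re\mu_b,\\ \g,&\Re\mu_a>\Re\mu_b.\end{cases}
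$$
Then $(\cJ F)'=[\Lambda,\cJ F]+F$. All exponentials here have modulus at most
$1$, so $\|\cJ F\|_\infty\le\|F\|_1$ for every $k$.

\begin{lemma}\label{L2}
Let $\|W\|_1\le\frac13$, let $Z_0$ be absolutely continuous on $[0,\g]$, and put
$F=[\Lambda,Z_0]-WZ_0-Z_0'$. Then \eqref{Z} has a solution $Z=Z_0+E$ with
\begin{equation}\label{E}
E=\cJ(F-WE),\qquad \|E\|_\infty\le\tfrac32\|F\|_1.
\end{equation}
If $Z(0)$ is invertible, then $M(\g)=Z(\g)e^{\g\Lambda}Z(0)^{-1}$ and
\begin{equation}\label{six}
D(k)=\sum_{a<b}d_{ab}\,e^{\g(\mu_a+\mu_b-\mu_1-\mu_2)},\qquad
d_{ab}=Z(\g)[12|ab]\cdot Z(0)^{-1}[ab|12].
\end{equation}
\end{lemma}

\begin{proof}
The map $E\mapsto\cJ(F-WE)$ is a contraction in the norm $\|\cdot\|_\infty$ with
constant $\frac13$. Its fixed point satisfies \eqref{E}, and $Z_0+E$ satisfies
\eqref{Z}. By uniqueness $M(x)=Z(x)e^{x\Lambda}Z(0)^{-1}$. Now apply the
Cauchy--Binet formula to \eqref{DM}.
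\end{proof}

\section{Proof of the main Theorems}

In this section all asymptotics as $|k|\to\infty$ are uniform in $\arg k$.

\subsection{Estimates of the determinant}

\begin{proof}[Proof of Theorem \ref{T1}]
i) Take $Z_0=I$ in Lemma \ref{L2}. Then $F=-W$ and $Z=I+O(k^{-1})$. So
$d_{12}=1+O(k^{-1})$ and the other $d_{ab}$ are $O(k^{-2})$. The exponentials in
\eqref{six} are bounded by $e^{h(k)}$, because
$$
\Re(\mu_a+\mu_b)\le|\Re k|+|\Im k|,\qquad \Re(\mu_1+\mu_2)=\Re k+\Im k.
$$
This proves \eqref{est} for large $|k|$, and by continuity for $|k|\ge1$.

ii) If $|k_*|\ge1$, put $D(k_*)=0$ in \eqref{est}. If $|k_*|<1$, any $C\ge1$
will do.

iii) Choose $n\le4$ so that $k^nD(k)$ is entire and nonzero at $0$. The mean of
$h$ over $|k|=r$ is $4\g r/\pi$, so Jensen's formula and \eqref{est} give
\eqref{int}. If the limit exists and equals $\ell$, then $\ell\le4\g/\pi$, and
for $\theta>1$
$$
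\cN(r)\log\theta\le\int_r^{\theta r}\frac{\cN(t)}t\,dt=(\theta-1)\ell r+o(r).
$$
Letting $r\to\infty$ and then $\theta\to1$, we get \eqref{pt}.
\end{proof}

\subsection{Asymptotics of the determinant}
For step coefficients we only have to choose $Z_0$ better. Put
$$
\xi(k)=\frac{p_+p_-}{(2k)^4}e^{-2\g k},\qquad
\eta(k)=\frac{p_+p_-}{(2k)^4}e^{2i\g k}.
$$

\begin{lemma}\label{L3}
Let \eqref{step} hold. Then, as $|k|\to\infty$,
\begin{equation}\label{prod}
D=(1-\xi)(1-\eta)+o\big((1+|\xi|)(1+|\eta|)\big).
\end{equation}
\end{lemma}

\begin{proof}
In $L^1$ we have $W=pA/k+O(k^{-3})$ with $A_{ab}=\omega_a^2\omega_b/2$. Take
$$
Z_0=I-\frac{A^d}k\int_0^xp+\frac{pB}{k^2},\qquad
B_{aa}=0,\quad B_{ab}=\frac{A_{ab}}{\omega_a-\omega_b}\quad(a\ne b).
$$
Since $[\Lambda,B]=kA^o$, the terms of order $k^{-1}$ in $F$ cancel:
$$
F=k^{-2}f+O(k^{-3}),\qquad f=pAA^d\int_0^xp-p'B\in L^1(0,\g).
$$
By \eqref{E}, $E=k^{-2}\cJ f+O(k^{-3})$. The function $f$ does not depend on
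$k$, so by the Riemann--Lebesgue lemma in a closed half-plane $(\cJ f)^o\to0$
at $x=0$ and $x=\g$. Also $(\cJ f)^d(0)=0$. Therefore
$$
Z(0)^{-1}=I-\frac{p_-B+o(1)}{k^2},\qquad
Z(\g)^d=I+o(1),\qquad Z(\g)^o=\frac{p_+B+o(1)}{k^2}.
$$
Both off-diagonal $2\times2$ blocks of $B$ are equal to
$$
\frac14\begin{pmatrix}-1&i-1\\ i+1&1\end{pmatrix},
$$
whose determinant is $\frac1{16}$. Also $B_{13}B_{31}=B_{24}B_{42}=\frac1{16}$.
With $\kappa=p_+p_-/(2k)^4$, the terms of \eqref{six} are thus as follows:
$$
\begin{array}{c|ccccc}
ab&12&23&14&34&13,\ 24\\ \hline
d_{ab}&\sim1&\sim-\kappa&\sim-\kappa&\sim\kappa^2&O(\kappa)\\
\mu_a+\mu_b-\mu_1-\mu_2&0&-2k&2ik&2(i-1)k&(i-1)k
\end{array}
$$
The first four terms are $1,-\xi,-\eta,\xi\eta$ up to factors $1+o(1)$. The last
two are $O(|\xi\eta|^{1/2})$. They go into the remainder in \eqref{prod},
since $\max\{|\log|\xi||,|\log|\eta||\}\to\infty$.
\end{proof}

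\subsection{Asymptotics of resonances}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $D(i\bar k)=\ol{D(k)}$, it is enough to consider $|\Im k|\ge|\Re k|$.
There $|\log|\eta||\to\infty$, and \eqref{prod} becomes
\begin{equation}\label{one}
\frac D{1-\eta}=1-\xi+o(1+|\xi|).
\end{equation}
So $\xi=1+o(1)$ at the large zeros of $D$. This forces $\Re k=O(\log|k|)$, hence
$k^4=|\Im k|^4(1+o(1))$. The argument of $\xi$ now gives
$|\Im k|=\pi j_n/\g+o(1)$ for some $n$, and its modulus gives
$\Re k=\Re k_n^0+o(1)$. Thus each large zero is $k_n^0+o(1)$ or
$\ol{k_n^0}+o(1)$.

Conversely, put $k=k_n^0+\zeta$ or $k=\ol{k_n^0}+\zeta$ in \eqref{one}. As
$n\to\infty$, the right side tends to $1-e^{-2\g\zeta}$ locally uniformly in
$\zeta$. By Hurwitz's theorem, for large $n$ there is exactly one zero with
$|\zeta|<\ve$.

We have $|k_n^0|=\pi j_n/\g+o(1)$ and $2\ve<\pi/\g$. So we can choose a large
$\rho$ for which the circle $|k|=\rho$ meets none of the discs. For large $n$
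the points $k_n^0,ik_n^0,\ol{k_n^0},i\ol{k_n^0}$ lie in $\K_2,\K_3,\K_3,\K_4$
respectively, and their distance to the axes tends to infinity. This gives
\eqref{Nj} and the statement about the axes. Finally, \eqref{prod} yields
$\log|D(-t)|\sim2\g t$ as $t\to+\infty$, so the logarithmic integral diverges.
\end{proof}

\section{The counterexample}

In $\K_3$ the largest exponential in \eqref{six} has the coefficient $d_{34}$.
We choose $p,q$ so that $d_{34}$ behaves like a prescribed Blaschke product with
sparse zeros of high multiplicity. This produces an excess of resonances along
a sequence of radii.

\subsection{The coefficients}
By \eqref{M} and \eqref{DM}, replacing $p,q$ by $c^2p(cx),c^4q(cx)$, $c>0$,
replaces $\g$ by $\g/c$ and $D(k)$ by $D(k/c)$. So we may take $\g=2$.

Fix a real $\chi\in C^\infty[0,2]$ equal to $1$ on $[0,1]$ and to $0$ near $2$.
Let $\ve>0$ be small, and let $\phi\in L^2(0,1)$, $\|\phi\|<1$, be extended by
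zero. On $[0,2]$ put
$$
p(x)=\ve\chi(x)\Big((\sqrt2-1)x^2+\int_0^x(x-y)^2\phi(y)\,dy\Big),\qquad
q=\ve+p''.
$$
Then $p$ and $p'$ vanish at both ends, and
$\|p''\|_\infty+\|p'''\|_1=O(\ve)$. The function $g=(q-\frac12p'')/\ve$
satisfies
$$
g(0)=\sqrt2,\qquad g(2)=1,\qquad g'=\phi\ \text{ on }(0,1).
$$
For now $\phi$ may be complex; the constructions of $M$ and $Z$ do not use
reality.

Throughout this section $Z$ is the solution from Lemma \ref{L2} with $Z_0=I$. It
exists for all $|k|\ge1$, and $Z=I+O(\ve/k)$. Moreover,
\begin{equation}\label{bc}
Z_{ab}(x_{ab})=\delta_{ab}.
\end{equation}
For $a\ne b$ let $g_{ab}=g$ if $\omega_b=-\omega_a$, and $g_{ab}=1$ otherwise.
Write $s=\mu_a-\mu_b$ and $c_{ab}=\omega_a/(\omega_a-\omega_b)$, and put
\begin{equation}\label{sig}
\sigma_{ab}=s\int_0^2e^{-sy}g_{ab}\,dy
=g_{ab}(0)-e^{-2s}+\int_0^2e^{-sy}g_{ab}'\,dy.
\end{equation}

\begin{lemma}\label{L4}
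Let $a\ne b$. Uniformly in $|k|\ge1$, in $\phi$ and in small $\ve$,
\begin{align*}
Z_{ab}(0)&=\frac{\ve c_{ab}}{4k^4}\big(\sigma_{ab}+O(\ve/k)\big)
&&\text{if }\Re s>0,\\
Z_{ab}(2)&=\frac{\ve c_{ab}}{4k^4}\big(-e^{2s}\sigma_{ab}+O(\ve/k)\big)
&&\text{if }\Re s\le0.
\end{align*}
In particular, $Z(0)^o$ and $Z(2)^o$ are $O(\ve k^{-4})$.
\end{lemma}

\begin{proof}
Write $Z=(I+U)Z^d$, so that $U$ is off-diagonal. The diagonal part of \eqref{Z}
is $(Z^d)'=-(W+WU)^dZ^d$. The off-diagonal part and \eqref{bc} then give
\begin{equation}\label{U}
U=U_1+\cJ\big(UW^d-(WU)^o+U(WU)^d\big),\qquad U_1=-\cJ W^o.
\end{equation}
We use the formula
\begin{equation}\label{parts}
s\int_{x_{ab}}^xe^{s(x-y)}f\,dy
=-f(x)+e^{s(x-x_{ab})}f(x_{ab})+\int_{x_{ab}}^xe^{s(x-y)}f'\,dy.
\end{equation}
Apply it three times to $p$ and once to $q$. Since $p,p'$ vanish at $x_{ab}$,
$$
U_1=k^{-2}pB_1+k^{-3}p'B_2+O(\ve k^{-4}),
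$$
where the $B_j$ denote constant off-diagonal matrices. As $U$ and $W$ are
$O(\ve/k)$, equation \eqref{U} first gives $U=O(\ve k^{-2})$ and then
$$
U-U_1=k^{-1}\cJ(pLU)+O(\ve^2k^{-5}),\qquad LU=UA^d-(AU)^o,
$$
with $A_{ab}=\omega_a^2\omega_b/2$ as before. The map $L$ preserves off-diagonal
matrices. Substitute $U=U_1+(U-U_1)$ on the right, and apply \eqref{parts} twice
to $p^2$ and once to $pp'$. We get
$$
U-U_1=k^{-4}p^2B_3+O(\ve^2k^{-5})+O\big(\ve k^{-1}\|U-U_1\|_\infty\big).
$$
So $U-U_1$ is $O(\ve^2k^{-4})$ everywhere, and $O(\ve^2k^{-5})$ at $x=0,2$, where
$p=0$.

It remains to compute $U_1$ at the ends. The ratio $2\mu_a\mu_b/s^2$ equals
$-\frac12$ if $\omega_b=-\omega_a$, and $-1$ otherwise. Two integrations by
parts therefore give
$$
\int_0^2e^{-sy}W_{ab}\,dy
=\frac1{4\mu_a^3}\int_0^2e^{-sy}\Big(q+\frac{2\mu_a\mu_b}{s^2}p''\Big)dy
=\frac{\ve c_{ab}}{4k^4}\sigma_{ab}.
$$
If $\Re s>0$, this is $(U_1)_{ab}(0)$. If $\Re s\le0$, its product with
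$-e^{2s}$ is $(U_1)_{ab}(2)$. By \eqref{sig} both values are $O(\ve k^{-4})$.
Since $Z^d=I+O(\ve/k)$, the lemma follows.
\end{proof}

Now let $k\in\K_3$, $|k|>1$, so that $\Re\mu_1,\Re\mu_2<0<\Re\mu_3,\Re\mu_4$. By
\eqref{bc}, $Z(2)$ is block upper triangular. Also $Z(0)$ is block lower
triangular, and its diagonal $2\times2$ blocks have determinant $1$. Together
with $M(2)=Z(2)e^{2\Lambda}Z(0)^{-1}$ this gives
\begin{equation}\label{Del}
\Delta(k):=Z(0)^{-1}[34|12]=Z(0)[34|12]=\frac{M(2)[34|12]}{M(2)[34|34]}.
\end{equation}
The denominator equals $e^{2(\mu_3+\mu_4)}Z(2)[34|34]\ne0$. Since $W$ is affine
in $\phi$, the last expression shows that $\Delta$ is analytic in $k$ and in
$\phi$.

We have $c_{31}c_{42}=\frac14$ and $c_{32}c_{41}=\frac12$, so Lemma \ref{L4}
gives
$$
64\ve^{-2}k^8\Delta=\sigma_{31}\sigma_{42}-2\sigma_{32}\sigma_{41}+\cR(k,\phi),
\qquad |\cR(k,\phi)|\le\frac{C\ve}{|k|}.
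$$
The function $\cR$ defined by this identity is also analytic in $k$ and $\phi$.
For real $\phi$ it satisfies $\cR(i\bar k,\phi)=\ol{\cR(k,\phi)}$, by
\eqref{sym} and \eqref{sig}. Put
$$
\wh\phi(k)=\int_0^\infty e^{2ky}\phi(y)\,dy,\qquad
\cT\phi(k)=\wh\phi(k)+\wh\phi(-ik),
$$
and $m(k)=\min\{|\Re k|,|\Im k|\}$. By \eqref{sig}, up to errors
$O(e^{-2m(k)})$ we have $\sigma_{31}=\sqrt2+\wh\phi(k)$,
$\sigma_{42}=\sqrt2+\wh\phi(-ik)$ and $\sigma_{32}=\sigma_{41}=1$. The constant
terms cancel, and
\begin{equation}\label{main}
64\ve^{-2}k^8\Delta(k)
=\sqrt2\,\cT\phi(k)+\wh\phi(k)\wh\phi(-ik)+\cR(k,\phi)+O(e^{-2m(k)}).
\end{equation}

\subsection{The choice of $\phi$}
Let $Q=\{k:\Re k<-1,\ \Im k<-1\}$, and let $\Gamma$ be its horizontal side,
oriented from $-1-i$ to infinity. Let $\cG$ be the real linear space of
functions $G$ which are analytic near $\ol Q$, tend to zero at infinity in
$\ol Q$, and satisfy $G(i\bar k)=\ol{G(k)}$ and
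$\|G\|_\cG:=\|G\|_{L^2(\Gamma)}<\infty$.

\begin{lemma}\label{L5}
There is a bounded linear map $\cP:\cG\to L^2((0,1);\R)$ such that
$$
\cT\cP G(k)=G(k)+O(e^{-2m(k)}),\qquad k\in Q,\quad m(k)\ge2.
$$
\end{lemma}

\begin{proof}
For $y>0$ put
$$
\psi(y)=\frac4\pi\Im\int_\Gamma G(t)\sin(2ty)\,dt.
$$
By Plancherel's theorem the integral converges in the norm
$\|e^{-2y}\psi\|_{L^2(0,\infty)}$, and this norm is at most $C\|G\|_\cG$. For
$k\in Q$ the functional $\psi\mapsto\cT\psi(k)$ is continuous in this norm.

If $|\Im t|=1$, then $\cT$ takes $\sin(2ty)$ to $t^3/(t^4-k^4)$. Hence
\begin{align*}
\cT\psi(k)&=\frac2{\pi i}\Big(\int_\Gamma\frac{G(t)t^3\,dt}{t^4-k^4}
-\int_\Gamma\frac{\ol{G(t)}\,\bar t^{\,3}\,d\bar t}{\bar t^{\,4}-k^4}\Big)\\
&=\frac1{2\pi i}\int_{\partial Q}\frac{4t^3G(t)\,dt}{t^4-k^4}=G(k).
\end{align*}
Here the second integral was moved to the vertical side of $Q$ by
$t\mapsto i\bar t$, and $t=k$ is the only pole in $Q$. Let $\cP G$ be the
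restriction of $\psi$ to $(0,1)$. By the Cauchy--Schwarz inequality, the part
$y>1$ contributes $O(e^{-2m(k)})$ to $\cT\psi(k)$ when $m(k)\ge2$.
\end{proof}

Introduce the product
$$
\Theta(k)=\prod_{j\ge1}\Big(\frac{ir_j^2-k^2}{ir_j^2+k^2}\Big)^{r_j},\qquad
r_j=j!,\qquad k\in\K_3.
$$
It converges because $\sum r_j^{-1}<\infty$. It satisfies $|\Theta|\le1$ and
$\Theta(i\bar k)=\ol{\Theta(k)}$.

\begin{lemma}\label{L6}
For small $\ve>0$ there is a real $\phi$, $\|\phi\|<1$, such that
\begin{equation}\label{DT}
64\ve^{-2}k^8\Delta(k)=\ve k^{-4}\Theta(k)+O(e^{-2m(k)}),\qquad
k\in\K_3,\quad m(k)\ge2.
\end{equation}
\end{lemma}

\begin{proof}
For real $\phi$ with $\|\phi\|\le\sqrt\ve$ put
$$
G_\phi(k)=\ve k^{-4}\Theta(k)-\wh\phi(k)\wh\phi(-ik)-\cR(k,\phi).
$$
On $\Gamma$ we have $|\wh\phi(k)|\le\|\phi\|$, and the $L^2(\Gamma)$ norm of
$\wh\phi(-ik)$ is at most $C\|\phi\|$. Both factors tend to zero at infinity in
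$\ol Q$. So $G_\phi\in\cG$. Cauchy's estimate on the complex unit ball gives
$$
|\cR(k,\phi_1)-\cR(k,\phi_2)|\le C\ve|k|^{-1}\|\phi_1-\phi_2\|,\qquad
\|\phi_1\|,\|\phi_2\|\le\tfrac12.
$$
Hence, with $C$ independent of $\ve$,
$$
\|G_\phi\|_\cG\le C\ve,\qquad
\|G_{\phi_1}-G_{\phi_2}\|_\cG\le C\sqrt\ve\,\|\phi_1-\phi_2\|.
$$
For small $\ve$ the map $\phi\mapsto\cP G_\phi/\sqrt2$ is thus a contraction of
the real ball $\|\phi\|\le\sqrt\ve$ into itself. For its fixed point,
Lemma \ref{L5} and \eqref{main} give \eqref{DT}.
\end{proof}

\subsection{The number of resonances}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\ve$ and $\phi$ from Lemma \ref{L6}. Put
$v(z)=\log\big|\frac{i-z^2}{i+z^2}\big|$ in $\K_3$, and $v=0$ elsewhere. For
$z\in\K_3$, $|z|>2$,
$$
0<-v(z)=\frac12\log\Big(1+\frac{8\Re z\,\Im z}{|i-z^2|^2}\Big)
\le\frac{4|z|\,m(z)}{(|z|^2-1)^2}<m(z).
$$
For such $z$, as $j\to\infty$,
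$$
\log|\Theta(r_jz)|
=r_jv(z)+O\Big(\sum_{l<j}r_l+r_j^2\sum_{l>j}r_l^{-1}\Big)=r_jv(z)+o(r_j).
$$
So the remainder in \eqref{DT} is negligible at $k=r_jz$, and
$r_j^{-1}\log|\Delta(r_jz)|\to v(z)$.

We claim that
\begin{equation}\label{lim}
u_j(z):=\frac1{r_j}\log\big|(r_jz)^4D(r_jz)\big|\to h(z)+v(z),\qquad
|z|>2,\quad m(z)>0.
\end{equation}
Let $k=r_jz$. In $\K_1$ the claim follows from \eqref{est}. In general, all
$d_{ab}$ in \eqref{six} are bounded, one exponential has modulus $e^{h(k)}$, and
the others are at most $e^{h(k)-4m(k)}$. The leading coefficient is $d_{23}$ in
$\K_2$ and $d_{34}$ in $\K_3$.

By \eqref{sig}, $\sigma_{ab}\to g_{ab}(0)$ as $\Re s\to+\infty$, and
$-e^{2s}\sigma_{ab}\to1$ as $\Re s\to-\infty$. Since $c_{13}=c_{31}=\frac12$ and
$c_{13}c_{24}-c_{14}c_{23}=-\frac14$, Lemma \ref{L4} gives
\begin{align*}
d_{23}&\sim-Z_{13}(2)Z_{31}(0)\sim-\frac{\sqrt2\,\ve^2}{64k^8}
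&&\text{in }\K_2,\\
d_{34}&=Z(2)[12|34]\,\Delta(k)\sim-\frac{\ve^2}{64k^8}\Delta(k)
&&\text{in }\K_3.
\end{align*}
As $v>-m$, this proves \eqref{lim} in $\K_2$ and $\K_3$. The case of $\K_4$
follows by symmetry.

We use the following compactness theorem \cite[Theorem 4.1.9]{H}.
\emph{Let a sequence of subharmonic functions in a domain be locally uniformly
bounded above. Then either it tends to $-\infty$ locally uniformly, or a
subsequence converges in $L^1_{loc}$ to a subharmonic function.}

The functions $u_j$ are subharmonic in $\C$. They are locally uniformly bounded
above by \eqref{est}, and \eqref{lim} excludes the first alternative. So along
a subsequence $u_j\to u$ in $L^1_{loc}$, where $u$ is subharmonic and $u=h+v$
a.e.\ in $|z|>2$. Circular means of $u$ are continuous in the radius. Hence for
every $\rho>2$ the mean of $u$ over $|z|=\rho$ equals
$$
\frac{4\g\rho}\pi+w(\rho),\qquad
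w(\rho)=\frac1{2\pi}\int_\pi^{3\pi/2}v(\rho e^{i\theta})\,d\theta.
$$
The function $w$ is smooth and negative, and it tends to $0$ at infinity. So
$w'(\rho)>0$ for some $\rho>2$. By Jensen's formula, the Riesz measure of $u$
gives the disc $|z|<\rho$ the mass $\rho\big(4\g/\pi+w'(\rho)\big)$.

The Riesz measure of $u_j$ gives the same open disc the mass
$(\cN(\rho r_j)+O(1))/r_j$. Along our subsequence these measures converge weakly
to the Riesz measure of $u$. Therefore, along this subsequence,
$$
\liminf\frac{\cN(\rho r_j)}{\rho r_j}\ge\frac{4\g}\pi+w'(\rho)>\frac{4\g}\pi,
$$
which proves the theorem.
\end{proof}

\end{document}
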